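\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\B{\mathcal B}
\def\Ch{\mathcal C}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\diam}{diam}

\title{Few Integer Polynomials Have Pairwise Unit Resultants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a family of integer polynomials of degree at most $d$, any two of
which have resultant $\pm1$, has at most $d^{3+o(1)}$ members. No restriction is
placed on the coefficients. The bound available before was exponential in $d$,
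while cyclotomic polynomials give families of size $d/2$. A similar estimate
holds for resultants composed of a given finite set of primes. As a consequence,
a monogenic ring of rank $n$ over $\Z$ is a direct product of at most
$n^{3/4+o(1)}$ nonzero rings.
\end{abstract}

\section{Introduction}
\label{sec:introduction}

Let $f,g\in\Z[x]$ be nonconstant polynomials with leading coefficients $f_0,g_0$.
Their \textit{resultant} is the integer
$$
  \Res(f,g)=f_0^{\deg g}\,g_0^{\deg f}\prod_{f(z)=0}\ \prod_{g(y)=0}(z-y)\,,
$$
where roots are counted with multiplicity. For monic $f_1,\dots,f_k$ the
conditions $\Res(f_i,f_j)=\pm1$, $i\ne j$, say exactly that the Chinese Remainder
Theorem holds over the integers, that is, that the natural map
$$
  \Z[x]/(f_1\cdots f_k)\longrightarrow \Z[x]/(f_1)\times\dots\times\Z[x]/(f_k)
$$
is an isomorphism. Geometrically, the $f_i$ define pairwise disjoint curves on the
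arithmetic surface $\mathbb P^1_\Z$. In his work on simultaneous number systems,
van de Woestijne \cite{W} raised the question of describing such families, and
looked for large ones in low degree. For instance, he found quadruples of monic
cubics, but no quintuple with small coefficients. We study the quantitative part
of this question.

\medskip
{\bf Problem.}
{\it Let $R(d)$ be the largest size of a family of nonconstant monic integer
polynomials of degree at most $d$ with pairwise resultants $\pm1$. Does $R(d)$
grow polynomially in $d$?}
\medskip

More generally, let $S$ be a finite set of primes. Call a family of nonconstant
integer polynomials, not necessarily monic, \textit{$S$--disjoint} if the
resultant of any two members is nonzero and has no prime divisor outside $S$.
The irreducible factors of a polynomial with bad reduction only in $S$ form such a
family. Roberts \cite{Roberts} tabulated polynomials of this kind for small $S$
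and factors of small degree.

The only general upper bound that we know of comes from reduction modulo a prime,
as in Lenstra's bound for sequences with unit differences \cite{Lenstra}. If
$p\notin S$, then the binary forms attached to the members of an $S$--disjoint
family are pairwise coprime over $\F_p$. Counting irreducible forms, one obtains
the following.

\begin{theorem}
Let $p\notin S$ be a prime. An $S$--disjoint family of polynomials of degree at
most $d$ has $O(p^d/d)$ members. In particular, $R(d)\ll 2^d/d$.
\label{t:local}
\end{theorem}

Over the $2$--adic integers the order $2^d/d$ is attained, so an improvement has
to use global information. Our main result answers the Problem affirmatively.

\begin{theorem}
Let $S$ be a finite set of primes and let $s=|S|+1$. If $f_1,\dots,f_k$ is an
$S$--disjoint family of polynomials of degree at most $d$, then
\begin{equation}\label{f:main}
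  k\ll (sd)^3\log^{10}(2sd)\,.
\end{equation}
In particular,
\begin{equation}\label{f:R}
  d/2\le R(d)\ll d^3\log^{10}(2d)\,.
\end{equation}
\label{t:main}
\end{theorem}

We do not determine the exact exponent in (\ref{f:R}), nor do we classify the
families. However, the lower bound has the right order, up to logarithms, unless
some roots are extremely close to each other: see Proposition \ref{p:separated}.

Theorem \ref{t:main} limits the extent to which a polynomial with few bad primes
can split.

\begin{corollary}
Let $f\in\Z[x]$ have degree $n\ge1$, and suppose that its discriminant is nonzero
and has fewer than $s$ distinct prime divisors. Then the number of irreducible
factors of $f$ over $\Q$ is $O\big((sn)^{3/4}\log^{10}(2n)\big)$.
\label{c:factors}
\end{corollary}

\begin{corollary}
Let $f\in\Z[x]$ be monic of degree $n\ge1$. If $\Z[x]/(f)$ is a direct product of
$k$ nonzero rings, then $k\ll n^{3/4}\log^{10}(2n)$.
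\label{c:rings}
\end{corollary}

In the setting of Corollary \ref{c:rings}, Theorem \ref{t:local} gives only
$k\ll n/\log(2n)$, while products of cyclotomic polynomials show that
$k\gg n^{1/2}$ is possible.

\bigskip

Let us describe the argument. By the product formula, the divisors of the $f_i$
behave like orthogonal vectors for a sum of local energies, one for each place in
$S\cup\{\infty\}$. This part is classical. It is an arithmetic form of the use of
the Hodge index theorem for disjoint divisors, see \cite{BPS}. For the local
energies see Favre and Rivera--Letelier \cite{FRL}; the device of smearing a
charge up to half the distance to its nearest neighbour goes back to Onsager
\cite{Onsager}. Comparing a diagonal form with a sum of positive kernels of nested
partitions is also, as we recall it, the mechanism of the recent solution of the
Erd\H os--Tur\'an problem on prime divisors of sums \cite{E126}.

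The difficulty lies in the lengths of the vectors. Composing all the $f_i$ with one
monic polynomial preserves unit resultants and makes the heights as large as we
please, so the heights do not measure anything useful. We therefore compare the
number of roots of $f_i$ in each disc with the \textit{median} of these numbers
over the family. Once a few polynomials are discarded, every disc is of one of two
kinds: either all deviations from the median have the same sign, or there are many
deviations. Discs of the first kind cannot cancel one another, and discs of the
second kind are controlled by orthogonality. This bounds the lengths in terms of
$d$, $s$ and $\log k$. A packing argument in the plane then bounds $k$.

Section \ref{sec:preliminaries} contains the three known facts that we use. In
Section \ref{sec:energy} we turn positivity of the energy into estimates for
clusters of roots. Polynomials of equal degree are treated in Section
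\ref{sec:proof}, and the general case and the corollaries in Section
\ref{sec:unequal}.

Logarithms are natural, and $[k]=\{1,\dots,k\}$. The constants implied by $\ll$,
$\gg$ and $O(\cdot)$ are absolute. Sums over a multiset respect multiplicities.

\section{Preliminaries}
\label{sec:preliminaries}

Let $\sigma(z,r)$ be the uniform probability measure on the circle in $\C$ with
centre $z$ and radius $r>0$. It satisfies
\begin{equation}\label{f:circle}
  \int\log|\xi-\eta|\,d\sigma(z,r)(\eta)=\log\max\{|\xi-z|,r\}\,.
\end{equation}
For real linear combinations $\mu,\nu$ of such measures put
$$
  I(\mu,\nu)=-\iint\log|\xi-\eta|\,d\mu(\xi)\,d\nu(\eta)\,.
$$
The right--hand side of (\ref{f:circle}) is subharmonic in $\xi$, whence
\begin{equation}\label{f:two_circles}
  I\big(\sigma(z,r),\sigma(y,r')\big)\le-\log\max\{|z-y|,r\}\,.
\end{equation}
If $r+r'\le|z-y|$, then two applications of (\ref{f:circle}) show that the
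left--hand side of (\ref{f:two_circles}) equals $-\log|z-y|$.

We need the positivity of logarithmic energy, see \cite[Lemma I.1.8]{ST}.

\begin{lemma}
If $\mu,\nu$ are as above and have total mass zero, then $I(\mu,\mu)\ge0$, and
hence $I(\mu,\nu)^2\le I(\mu,\mu)I(\nu,\nu)$.
\label{l:positive}
\end{lemma}

The next statement is the sunflower lemma of Erd\H os and Rado \cite{ER}.

\begin{lemma}
Let $t\ge1$ and $g\ge2$. Among any more than $t!\,(g-1)^t$ distinct sets of size
$t$ there are $g$ sets whose pairwise intersections all coincide.
\label{l:sunflower}
\end{lemma}

Finally, let $\Phi_a$ denote the $a$th cyclotomic polynomial. The following is
contained in \cite{Apostol}.

\begin{lemma}
If $a<b$ and $b/a$ is not a power of a prime, then $\Res(\Phi_a,\Phi_b)=\pm1$.
\label{l:cyclotomic}
\end{lemma}

\section{Some consequences of the positivity of energy}
\label{sec:energy}

We begin with a statement about the complex plane alone.

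\begin{lemma}
Let $Z_i$, $i\in F$, be at least two pairwise disjoint multisets, each consisting
of $d$ complex numbers. For $z\in Z_i$ let $r_z>0$ be at most half the distance
from $z$ to $\bigcup_{j\in F\setminus\{i\}}Z_j$, and put
$\nu_i=\sum_{z\in Z_i}\sigma(z,r_z)$. Let $F'\subseteq F$ and $D\ge0$, and suppose
that
\begin{equation}\label{f:bessel}
  \sum_{i,j\in F'}u_iu_jI(\nu_i,\nu_j)\le D\sum_{i\in F'}u_i^2
  \qquad\text{for all }u\in\R^{F'}\text{ with }\sum_i u_i=0\,.
\end{equation}

\noindent{\rm(a)} Let $z_0\in\C$ and $\rho_2>8\rho_1>0$, and suppose that the disc
$|z-z_0|\le\rho_1$ meets at least two of the $Z_i$. Let $a\ge0$ and $h,q\ge1$ be
integers and let $A,A'\subseteq F'$ have size $q$. Suppose that every $Z_i$ with
$i\in A$ has at least $a+h$ points in $|z-z_0|\le\rho_1$, and that every $Z_i$ with
$i\in A'$ has at most $a$ points in $|z-z_0|<\rho_2$. Then
$$
  \log\frac{\rho_2}{8\rho_1}\le\frac{2D}{h^2q}\,.
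$$

\noindent{\rm(b)} One has $|F'|\le10^4(D+1)$.
\label{l:plane}
\end{lemma}

\begin{proof}
(a) Put $\ell=\log(\rho_2/8\rho_1)$ and
$\mu=\sigma(z_0,2\rho_1)-\sigma(z_0,\rho_2/4)$. By (\ref{f:circle}), the function
$-\int\log|\xi-\eta|\,d\mu(\eta)$ takes values in $[0,\ell]$, equals $\ell$ for
$|\xi-z_0|\le2\rho_1$, and vanishes for $|\xi-z_0|\ge\rho_2/4$. In particular,
$I(\mu,\mu)=\ell$.

The smaller disc meets two of the multisets, so $r_z\le(|z-z_0|+\rho_1)/2$ for
every $z$. Therefore the circle around $z$ lies in $|\xi-z_0|\le2\rho_1$ if
$|z-z_0|\le\rho_1$, and it lies in $|\xi-z_0|\ge\rho_2/4$ if $|z-z_0|\ge\rho_2$.
Thus $I(\nu_i,\mu)\ge(a+h)\ell$ for $i\in A$, and $I(\nu_i,\mu)\le a\ell$ for
$i\in A'$. For $\nu=\sum_{i\in A}\nu_i-\sum_{i\in A'}\nu_i$, Lemma
\ref{l:positive} and (\ref{f:bessel}) give
$$
  (qh\ell)^2\le I(\nu,\mu)^2\le 2qD\ell\,.
$$

(b) Put $q=\lfloor|F'|/5000\rfloor$. We may assume that $q\ge2$. Take a closed disc
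of least radius $\rho$ that meets at least $q$ of the $Z_i$, $i\in F'$. Then
$\rho>0$. The concentric disc of radius $32\rho$ is covered by $4096$ squares of
side $\rho$. By minimality, each square meets fewer than $q$ of these multisets.
Hence at least $q$ of them miss the larger disc. Part (a) with $a=0$ and $h=1$
gives $q\log4\le2D$, and (b) follows.
\end{proof}

Now we bring in the other places. Regard $\overline\Q$ as a subfield of $\C$. Let
$V$ be a set of $s$ absolute values on $\overline\Q$, consisting of the complex
one, denoted by $\infty$, and of $s-1$ non--archimedean ones.

\begin{definition}
Pairwise disjoint multisets $Z_1,\dots,Z_k$, $k\ge2$, each consisting of $d$
algebraic numbers, form a \emph{balanced system} if there are real numbers
$a_1,\dots,a_k$ such that
\begin{equation}\label{f:balanced}
  -\sum_{v\in V}\ \sum_{z\in Z_i,\,y\in Z_j}\log|z-y|_v=a_i+a_j
  \qquad\text{for all }i\ne j\,.
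\end{equation}
\end{definition}

Fix a balanced system. Let $Z$ be the set of its points, $n=|Z|\le kd$, and
$$
  L=\log(3skd)\,.
$$
For $v\ne\infty$ put $\delta_v(z,y)=|z-y|_v$. Let $\delta_\infty(z,y)$ be the least
$\rho\ge0$ such that $z$ can be joined to $y$ by a sequence of points of $Z$ with
steps of length at most $\rho$. Each $\delta_v$ is an ultrametric on $Z$, and
\begin{equation}\label{f:ultra}
  \delta_\infty(z,y)\le|z-y|\le n\,\delta_\infty(z,y)\,.
\end{equation}

A \textit{cluster at $v$} is a closed $\delta_v$--ball $B\ne Z$ with at least two
points. Two clusters at the same place are nested or disjoint. Clusters at
different places are regarded as different objects, and $\B$ is the collection of
all of them. The \textit{weight} of a cluster is
$$
  w(B)=\log\frac{\diam B^+}{\diam B}>0\,,
$$
where $B^+$ is the smallest ball strictly containing $B$, and diameters refer to
$\delta_v$. Let $\lambda_v$ be the logarithm of the $\delta_v$--diameter of $Z$.
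For a $\delta_v$--ball $B_0$ with at least two points, telescoping gives
\begin{equation}\label{f:telescope}
  \sum_{B\text{ at }v,\ B\supseteq B_0}w(B)=\lambda_v-\log\diam B_0\,.
\end{equation}

Let $N_B(i)$ be the number of points of $Z_i$ in $B$, counted with multiplicity,
and put $b_i=a_i+\frac12d^2\sum_v\lambda_v$. The smallest ball containing $z\ne y$
has diameter $\delta_v(z,y)$. So (\ref{f:balanced}), (\ref{f:ultra}) and
(\ref{f:telescope}) imply that
\begin{equation}\label{f:approx}
  \Big|\sum_{B\in\B}w(B)N_B(i)N_B(j)-b_i-b_j\Big|\le d^2L
  \qquad\text{for }i\ne j\,.
\end{equation}

A \textit{chain} is a nested family $\Ch$ of clusters at one place, and $w(\Ch)$ is
the sum of their weights. For $F\subseteq[k]$, let $\B_F$ consist of the clusters
that meet at least two of the $Z_i$ with $i\in F$.

\begin{lemma}
Let $F'\subseteq F\subseteq[k]$, $|F|\ge2$, and $D\ge0$. Suppose that
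\begin{equation}\label{f:D}
  \sum_{B\in\B_F}w(B)N_B(i)^2-2b_i+d^2\le D\qquad\text{for all }i\in F'\,.
\end{equation}

\noindent{\rm(a)} Let $\Ch\subseteq\B_F$ be a chain, let $a\ge0$ and $h,q\ge1$ be
integers, and let $A,A'\subseteq F'$ have size $q$. Suppose that, for every
$B\in\Ch$, one has $N_B(i)\ge a+h$ on $A$ and $N_B(i)\le a$ on $A'$. Then
$$
  w(\Ch)\le\frac{2D}{h^2q}+2L\,.
$$

\noindent{\rm(b)} One has $|F'|\le10^4(D+1)$.
\label{l:chain}
\end{lemma}

\begin{proof}
For $i\in F$ and $z\in Z_i$, let $r_z$ be half the Euclidean distance from $z$ to
$\bigcup_{j\in F\setminus\{i\}}Z_j$, and define $\nu_i$ as in Lemma \ref{l:plane}.
For $i,j\in F$ put
$$
  E_\infty(i,j)=d^2\lambda_\infty+I(\nu_i,\nu_j)\,,\qquad
  E_v(i,j)=\sum_{B\in\B_F\text{ at }v}w(B)N_B(i)N_B(j)\quad(v\ne\infty)\,.
$$
Each of these matrices defines a nonnegative quadratic form on the vectors with
sum zero. By (\ref{f:balanced}), for $i\ne j$ we have the exact identity
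$\sum_vE_v(i,j)=b_i+b_j$.

Let us estimate the diagonal. Given $z,z'\in Z_i$, let $B_0$ be the smallest
$\delta_\infty$--ball that contains $z$, $z'$ and a point of some $Z_j$ with
$j\in F\setminus\{i\}$. Then $\diam B_0\le2\max\{|z-z'|,r_z\}$. The clusters at
$\infty$ containing $B_0$ are precisely those of $\B_F$ that contain $z$ and $z'$.
Summing (\ref{f:two_circles}) and (\ref{f:telescope}) over $z,z'$, we get
$$
  E_\infty(i,i)\le\sum_{B\in\B_F\text{ at }\infty}w(B)N_B(i)^2+d^2\log2\,.
$$
Consequently, for $u\in\R^{F'}$ with sum zero,
\begin{equation}\label{f:sum_energy}
  \sum_v\sum_{i,j}u_iu_jE_v(i,j)
  =\sum_iu_i^2\Big(\sum_vE_v(i,i)-2b_i\Big)\le D\sum_iu_i^2\,.
\end{equation}
The same bound holds for each place separately. In particular, (\ref{f:bessel})
holds, and Lemma \ref{l:plane}(b) gives (b).

Suppose that $\Ch$ is a chain at $v\ne\infty$. Take $u=1_A-1_{A'}$ in
(\ref{f:sum_energy}). We obtain $w(\Ch)(hq)^2\le2qD$, which proves (a) in this
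case.

Now let $\Ch$ be a chain at $\infty$, with smallest cluster $B_1$ and largest
cluster $B_2$. Choose $z_0\in B_1$ and put $\rho_1=n\diam B_1$ and
$\rho_2=\diam B_2^+$. By (\ref{f:ultra}), the disc $|z-z_0|\le\rho_1$ contains
$B_1$, and all points of $Z$ in $|z-z_0|<\rho_2$ belong to $B_2$. Moreover,
$$
  w(\Ch)\le\log\frac{\diam B_2^+}{\diam B_1}
  =\log\frac{\rho_2}{8\rho_1}+\log(8n)\,,
$$
and $\log(8n)\le2L$. If $\rho_2\le8\rho_1$, then we are done. Otherwise we apply
Lemma \ref{l:plane}(a).
\end{proof}

\section{The proof of the main result}
\label{sec:proof}

This section is devoted to the following theorem.

\begin{theorem}
Every balanced system satisfies $k\ll(sd)^3\log^5(2sd)$.
\label{t:balanced}
\end{theorem}

It suffices to obtain a contradiction from the assumption
\begin{equation}\label{f:large}
  k\ge C(sd)^3L^5\,,
\end{equation}
where $C$ is a sufficiently large absolute constant. We make this assumption for
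the rest of the section. No implied constant will depend on $C$.

\subsection*{Medians and segments}

For $B\in\B$ let $c(B)$ be the $\lceil k/2\rceil$th largest of the numbers
$N_B(1),\dots,N_B(k)$, and put
$$
  x_B(i)=N_B(i)-c(B)\,.
$$
We call $c(B)$ the \textit{median} of $B$, and say that $i$ \textit{deviates} at $B$
if $x_B(i)\ne0$. At least $k/2$ indices have $x_B(i)\ge0$, and at least $k/2$ have
$x_B(i)\le0$. The median is monotone under inclusion. Since the system has $kd$
points, we have the following for every $\gamma\ge1$:
\begin{equation}\label{f:disjoint}
  \text{at most $2d/\gamma$ pairwise disjoint clusters at one place have
  $c(B)\ge\gamma$.}
\end{equation}

Put $e_i=b_i-\sum_Bw(B)\big(c(B)N_B(i)-\frac12c(B)^2\big)$. Then (\ref{f:approx})
becomes
\begin{equation}\label{f:centred}
  \Big|\sum_{B\in\B}w(B)x_B(i)x_B(j)-e_i-e_j\Big|\le d^2L
  \qquad\text{for }i\ne j\,.
\end{equation}
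The \textit{trunk} is the collection of clusters with $c(B)\ge1$. If
$|F|\ge3k/4$, then the trunk is contained in $\B_F$, and condition (\ref{f:D}) is
equivalent to
\begin{equation}\label{f:D'}
  \sum_{B\in\B_F}w(B)x_B(i)^2-2e_i+d^2\le D\qquad\text{for all }i\in F'\,.
\end{equation}

A \textit{child} of a cluster $B$ is a maximal cluster at the same place that is
strictly contained in $B$. Link a trunk cluster $B$ to its child $B'$ if $B'$ is the
only child of $B$ in the trunk and $c(B')=c(B)$. The connected components of this
relation are chains with constant median. We call them \textit{segments}. For a
segment $\Ch$, let $n_\Ch(i)$ be the number of points of $Z_i$ that lie in its
largest cluster but not in its smallest one.

\begin{lemma}
There are at most $r:=2sd(2+\log d)$ segments, and $\sum_\Ch n_\Ch(i)\le sd$ for
every $i$.
\label{l:segments}
\end{lemma}

\begin{proof}
Fix a place. Let $B$ be the smallest cluster of a segment, and let $\gamma=c(B)$.
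Either $B$ is minimal among the clusters with median at least $\gamma$, or $B$ has
at least two children in the trunk. By (\ref{f:disjoint}), the first case occurs
at most $\sum_{\gamma\le d}2d/\gamma\le2d(1+\log d)$ times. The number of
occurrences of the second case is at most the number of minimal trunk clusters,
which is at most $2d$.

If a point is counted by $n_\Ch(i)$, then the smallest trunk cluster containing it
at the given place belongs to $\Ch$. So each point is counted at most once per
place.
\end{proof}

The next lemma shows that (\ref{f:D'}) forces the deviations to be small on
average.

\begin{lemma}
Let $F'\subseteq F\subseteq[k]$ with $|F'|\ge3k/4$, and suppose that {\rm(\ref{f:D'})}
holds with some $D\ge0$.

\noindent{\rm(a)} For every chain $\Ch\subseteq\B_F$ with constant median,
$$
  \sum_{B\in\Ch}w(B)\sum_{j\in F'}|x_B(j)|\ll L(D+kd)\,.
$$

\noindent{\rm(b)} There are numbers $X_i\ge0$ with $\sum_{i\in F'}X_i\ll sdL^3D$
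such that, for all $i\in F'$,
$$
  \sum_{B\text{ in the trunk}}w(B)x_B(i)^2\le X_i+O(sd^2L^3)\,.
$$
\label{l:average}
\end{lemma}

\begin{proof}
Let $h\le d$ be a power of two, and let $a$ be a multiple of $h$ with
$0\le a\le d-h$. To these data we attach two \textit{layers}.
\begin{itemize}
\item The upper layer consists of the $B\in\B_F$ with $a-h<c(B)\le a$. For these we
put $J(B)=\{i\in F':N_B(i)\ge a+h\}$.
\item The lower layer consists of the $B\in\B_F$ with $a+h\le c(B)<a+2h$. For these
we put $J(B)=\{i\in F':N_B(i)\le a\}$.
\end{itemize}
If $i\in F'$ deviates at $B\in\B_F$, then $i\in J(B)$ for some layer containing $B$
with $|x_B(i)|<4h$. Indeed, take the largest power of two
$h\le\max\{1,|x_B(i)|/2\}$. Then take $a=h\lceil c(B)/h\rceil$ if $x_B(i)>0$, and
$a=h\lfloor c(B)/h\rfloor-h$ if $x_B(i)<0$.

A \textit{class} is the set of clusters at one place and in one layer that satisfy
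$q\le|J(B)|<2q$, where $q$ is a given power of two. Only $q\le k/2$ can occur. We
claim that every chain $\Ch'$ inside a class satisfies
\begin{equation}\label{f:class}
  w(\Ch')\le\frac{4D}{h^2q}+2L\,.
\end{equation}
Let $B_1$ and $B_2$ be the smallest and largest clusters of $\Ch'$. For an upper
layer choose $A\subseteq J(B_1)$ and $A'\subseteq\{i\in F':x_{B_2}(i)\le0\}$. For a
lower layer choose $A\subseteq\{i\in F':x_{B_1}(i)\ge0\}$ and $A'\subseteq J(B_2)$.
The two sets in braces have at least $k/4$ elements, so we can arrange that
$|A|=|A'|=\lceil q/2\rceil$. Now (\ref{f:class}) follows from Lemma
\ref{l:chain}(a).

(a) For each $h$, the chain $\Ch$ meets at most two layers. So the sum in question
is
$$
  \ll\sum_{h,q}hq\Big(\frac D{h^2q}+L\Big)\ll LD+kdL\,.
$$

(b) Call a class \textit{long} if $4D/(h^2q)\ge2L$, and \textit{short} otherwise.
For $i\in F'$, the sum to be estimated is at most the sum, over all classes, of
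$16h^2$ times the total weight of the trunk clusters $B$ of the class with
$i\in J(B)$. Let $X_i$ be the contribution of the long classes. We shall use the
fact that a family of clusters at one place with $p$ minimal members is a union of
$p$ chains.

By (\ref{f:disjoint}), the trunk clusters of a class have at most
$p=2d/\max\{1,a-h+1\}$ minimal members. By (\ref{f:class}), a long class therefore
contributes at most
$$
  16h^2\cdot2q\cdot p\cdot\frac{8D}{h^2q}\ll pD
$$
to $\sum_iX_i$. The sum of $p$ over $a$ is $O(dL)$, and there are $O(sL^2)$ choices
for the place, $h$, $q$ and the type of layer. Hence $\sum_iX_i\ll sdL^3D$.

Now fix $i$ and a short class. If $i\in J(B)$, then $N_B(i)\ge a+h$ in the case of
an upper layer, and $c(B)\ge a+h$ in the case of a lower one. In both cases these
clusters have at most $2d/(a+h)$ minimal members. Each chain has weight at most
$4L$, so the class contributes $O\big(h^2dL/(a+h)\big)$. The sum over $a$ is
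$O(hdL^2)$. Summing over $h$, $q$ and the places, we get $O(sd^2L^3)$.
\end{proof}

\subsection*{Separating the signs}

Put $m=\lfloor k/(8r)\rfloor$. Since $r\ll sdL$, assumption (\ref{f:large}) gives
\begin{equation}\label{f:m}
  m\gg C(sd)^2L^4\,,
\end{equation}
and, in particular, $m\ge4r$.

Starting from $[k]$, we discard indices as follows. Call a segment \textit{settled}
if it contains a cluster at which no remaining index deviates. As long as some
unsettled segment contains a cluster at which at most $m$ remaining indices
deviate, discard those indices. This settles the segment, so the process stops
after at most $r$ steps. Let $F_0$ be the set of remaining indices. From now on
the word ``settled'' refers to $F_0$. We have $|F_0|\ge7k/8$, and
\begin{equation}\label{f:many}
  \text{more than $m$ indices of $F_0$ deviate at each cluster of an unsettled
  segment.}
\end{equation}

In each settled segment $\Ch$ fix a cluster at which no index of $F_0$ deviates.
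The larger clusters of $\Ch$ form its \textit{upper half}, and the smaller ones
its \textit{lower half}. Let $i\in F_0$. Since the median is constant on $\Ch$, we
have $x_B(i)\ge0$ on the upper half and $x_B(i)\le0$ on the lower half. On each
half $|x_B(i)|$ does not decrease as we move away from the fixed cluster. The two
maxima of $|x_B(i)|$ add up to $n_\Ch(i)$, the maximum over an empty half being
zero.

For $i,j\in F_0$ write
$$
  \sum_{B\in\B}w(B)x_B(i)x_B(j)=Q(i,j)+P(i,j)\,,
$$
where $Q$ is the sum over the unsettled segments. Thus $P$ is the sum over the
settled segments and the clusters with median zero, and \textit{every term of
$P(i,j)$ is nonnegative}. For $F\subseteq F_0$ put
$$
  T(F)=\max_{i\in F}Q(i,i)\,.
$$
By the Cauchy--Schwarz inequality, $|Q(i,j)|\le T(F)$ for $i,j\in F$.

\begin{proposition}
Let $F\subseteq F_0$ and $|F_0\setminus F|\le m/2$. Then there is $F'\subseteq F$
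with $|F\setminus F'|\le2r$ and $|F'|\ge3k/4$ such that {\rm(\ref{f:D'})} holds
with
$$
  0\le D\ll sd\big(T(F)+sd^2L\big)\,.
$$
\label{p:diagonal}
\end{proposition}

\begin{proof}
Put $T=T(F)$, $E=\max_{i\in F}|e_i|$ and $M=T+E+d^2L$. By (\ref{f:centred}),
\begin{equation}\label{f:P}
  0\le P(i,j)\le2M\qquad\text{for distinct }i,j\in F\,.
\end{equation}

On each half of a settled segment, the sets of indices of $F$ that deviate at its
clusters are nested. If they are not all empty, then choose an index from the
smallest nonempty one, and call it the \textit{witness} of that half. The witness
deviates at every cluster of the half at which some index of $F$ deviates. Let
$F'$ be $F$ without the witnesses. Then $|F\setminus F'|\le2r$, and
$|F'|\ge7k/8-m\ge3k/4$.

We first check (\ref{f:D'}) with $D=6sdM$. Fix $i\in F'$. On a half with witness
$j$ we have
$$
  \sum_Bw(B)x_B(i)^2\le\max_B|x_B(i)|\cdot P(i,j)\,,
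$$
and a half without a witness contributes nothing. By (\ref{f:P}) and Lemma
\ref{l:segments}, the settled segments contribute at most $2sdM$ to the sum in
(\ref{f:D'}). The clusters of $\B_F$ with median zero contribute
$$
  \sum_{v\in V}\ \sum_{z\in Z_i}\
  \sum_{\substack{B\in\B_F\text{ at }v\\ z\in B,\ c(B)=0}}w(B)N_B(i)\,.
$$
Each nonempty inner sum runs over a chain, whose smallest cluster meets some $Z_j$
with $j\in F\setminus\{i\}$. So the inner sum is at most $P(i,j)\le2M$, and the
total is again at most $2sdM$. The unsettled segments contribute at most $T$. Thus
the left--hand side of (\ref{f:D'}) is at most $T+4sdM+2E+d^2\le6sdM$.

It remains to bound $M$. Let $i\in F$, and consider the sum of $P(i,j)$ over
$j\in F'\setminus\{i\}$. A settled segment $\Ch$ contributes at most $n_\Ch(i)$
times the sum in Lemma \ref{l:average}(a). The clusters with median zero that
contribute lie in $\B_F$. Expanding $N_B(i)$ as a sum over $z\in Z_i$, we bound
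their contribution by $sd$ sums of the same kind. Hence
$$
  \frac1{|F'\setminus\{i\}|}\sum_{j\in F'\setminus\{i\}}P(i,j)
  \ll\frac{sdL(D+kd)}k\ll\frac{(sd)^2L}k\,M+sd^2L\,.
$$
Let $\bar e$ be the mean of $e_j$ over $F'$. Omitting one index changes this mean by
$O(M/k)$. Averaging (\ref{f:centred}) over $j\in F'\setminus\{i\}$, we obtain
$$
  |e_i+\bar e|\ll T+sd^2L+\frac{(sd)^2L}k\,M\qquad\text{for all }i\in F\,.
$$
Averaging over $i\in F'$ gives the same bound for $|\bar e|$, hence for $E$, and
hence for $M$. By (\ref{f:large}), the last term can be absorbed. So
$M\ll T+sd^2L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:balanced}]
Put $U=sd^2L^3$ and $H=\lceil3L\rceil$. We construct sets
$F_0\supseteq F_1\supseteq\dots\supseteq F_H$, and write $\Theta_l=T(F_l)+U$.

Suppose that $F_l$ has been constructed and that $|F_0\setminus F_l|\le m/2$.
Proposition \ref{p:diagonal} gives $F_l'\subseteq F_l$ for which (\ref{f:D'}) holds
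with $D\ll sd\,\Theta_l$. The numbers $X_i$ of Lemma \ref{l:average}(b) then have
sum $O\big((sd)^2L^3\Theta_l\big)$. Put
$$
  F_{l+1}=\{i\in F_l':X_i\le\Theta_l/2\}\,.
$$
Then
\begin{equation}\label{f:step}
  |F_l\setminus F_{l+1}|\ll(sd)^2L^3\,,\qquad
  \Theta_{l+1}\le\Theta_l/2+O(U)\,.
\end{equation}
In $H$ steps we lose $O\big((sd)^2L^4\big)$ indices. By (\ref{f:m}), this is at most
$m/2$ when $C$ is large. So the construction can be completed, and
$|F_0\setminus F_H|\le m/2$. From (\ref{f:step}),
\begin{equation}\label{f:decay}
  \Theta_H\le2^{-H}\Theta_0+O(U)\,.
\end{equation}

On the other hand, $\Theta_H$ cannot be much smaller than $\Theta_0$. Let $W$ be
the total weight of the unsettled segments. By (\ref{f:many}), some index of $F_H$
deviates at each of their clusters. Deviations are integers, so
$$
  W\le\sum_{i\in F_H}Q(i,i)\le k\Theta_H\,.
$$
Also $|x_B(i)|\le d$, and therefore $\Theta_0\le d^2W+U\le2d^2k\,\Theta_H$. Since
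$2^H\ge e^{2L}\ge4d^2k$, inequality (\ref{f:decay}) yields $\Theta_H\ll U$.

Finally, apply Proposition \ref{p:diagonal} to $F_H$, and then Lemma
\ref{l:chain}(b). We get
$$
  3k/4\le|F_H'|\ll sd\,U=s^2d^3L^3\,.
$$
For large $C$ this contradicts (\ref{f:large}).
\end{proof}

\begin{corollary}
An $S$--disjoint family of polynomials of degree exactly $d$ has
$O\big((sd)^3\log^5(2sd)\big)$ members, where $s=|S|+1$.
\label{c:equal}
\end{corollary}

\begin{proof}
Let $V$ consist of the complex absolute value and of one extension of $|\cdot|_p$
to $\overline\Q$ for each $p\in S$. Let $Z_i$ be the multiset of roots of $f_i$,
and let $\alpha_i$ be its leading coefficient. The $Z_i$ are pairwise disjoint,
and the product formula gives $\sum_{v\in V}\log|\Res(f_i,f_j)|_v=0$ for $i\ne j$.
This is (\ref{f:balanced}) with $a_i=d\sum_{v\in V}\log|\alpha_i|_v$, so Theorem
\ref{t:balanced} applies.
\end{proof}

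\section{The case of unequal degrees}
\label{sec:unequal}

The resultant is multiplicative. So the products of pairwise disjoint subfamilies of
an $S$--disjoint family again form an $S$--disjoint family. This allows us to
equalize the degrees at a logarithmic cost.

\begin{lemma}
Let $t=\lceil\log(2d)\rceil$, $g\ge2$ and $k\ge e^2t^2g$. Any $k$ nonconstant
polynomials of degree at most $d$ contain $g$ pairwise disjoint nonempty
subfamilies whose products have a common degree, which is at most $td$.
\label{l:equalize}
\end{lemma}

\begin{proof}
The total degree of $t$ of the polynomials takes at most $td\le e^{2t}$ values.
Hence some value is taken by at least
$$
  e^{-2t}\binom kt\ge\Big(\frac k{e^2t}\Big)^t\ge(tg)^t>t!\,(g-1)^t
$$
subfamilies of size $t$. Apply Lemma \ref{l:sunflower}, and remove the common
intersection from the $g$ subfamilies that it provides.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
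Lemma \ref{l:equalize} and Corollary \ref{c:equal} give
$k\ll t^2(std)^3\log^5(2std)$, which implies (\ref{f:main}). The upper bound in
(\ref{f:R}) is the case $S=\emptyset$. For the lower bound take the polynomials
$\Phi_a$ with $d/2<a\le d$, and use Lemma \ref{l:cyclotomic}.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{c:factors} and \ref{c:rings}]
Consider an $S$--disjoint family of $k$ polynomials of total degree $n$, where
$|S|<s$. At most $n/d$ of them have degree greater than $d$. If $n\ge s^3$, then
(\ref{f:main}) with $d=\lceil(n/s^3)^{1/4}\rceil$ gives
\begin{equation}\label{f:total}
  k\ll(sn)^{3/4}\log^{10}(2n)\,.
\end{equation}
If $n<s^3$, then (\ref{f:total}) follows from $k\le n$.

In Corollary \ref{c:factors}, the resultant of two distinct nonconstant irreducible
factors of $f$ in $\Z[x]$ divides the discriminant. So (\ref{f:total}) applies.

In Corollary \ref{c:rings}, each direct factor $R_i$ is a free $\Z$--module,
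generated as a ring by the image of $x$. Let $f_i$ be the characteristic polynomial
of $x$ on $R_i$. The surjection $\Z[x]/(f_i)\to R_i$ is an isomorphism, because the
ranks are equal. For $i\ne j$, the ring $\Z[x]$ maps onto $R_i\times R_j$. Hence
$f_i$ and $f_j$ generate the unit ideal, and $\Res(f_i,f_j)=\pm1$. It remains to
use (\ref{f:total}) with $s=1$.
\end{proof}

We conclude by showing that a family much larger than the cyclotomic one must
have very close roots.

\begin{proposition}
Let $f_1,\dots,f_k$ be nonconstant monic integer polynomials of degree at most $d$
with pairwise resultants $\pm1$. Suppose that the roots of $f_1\cdots f_k$ are
simple and at mutual distances at least $\delta$, where $0<\delta\le1$. Then
$$
  k\ll d\log^3(2d)\log(2/\delta)\,.
$$
\label{p:separated}
\end{proposition}

\begin{proof}
Suppose first that all the degrees equal $d$. In Lemma \ref{l:plane} take $Z_i$ to
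be the set of roots of $f_i$, and $r_z=\delta/2$. Then
$I(\nu_i,\nu_j)=-\log|\Res(f_i,f_j)|=0$ for $i\ne j$, and
$$
  I(\nu_i,\nu_i)=d\log(2/\delta)-\log|\disc f_i|\le d\log(2/\delta)\,.
$$
Lemma \ref{l:plane}(b) gives $k\ll d\log(2/\delta)$. The general case follows from
Lemma \ref{l:equalize}.
\end{proof}

For the cyclotomic family one can take $\delta=d^{-2}$, so Proposition
\ref{p:separated} is sharp up to logarithmic factors.

\medskip
{\bf Question.} Is it true that $R(d)=d^{1+o(1)}$?

\begin{thebibliography}{99}

\bibitem{Apostol}
T.~M. Apostol, \emph{Resultants of cyclotomic polynomials},
Proc. Amer. Math. Soc. \textbf{24} (1970), 457--462.

\bibitem{E126}
T.~F. Bloom (ed.), \emph{Erd\H os Problems}, Problem 126,
\texttt{www.erdosproblems.com/126}.

\bibitem{BPS}
F.~A. Bogomolov, A.~Pirutka and A.~M. Silberstein,
\emph{Families of disjoint divisors on varieties},
Eur. J. Math. \textbf{2} (2016), 917--928.

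\bibitem{ER}
P.~Erd\H os and R.~Rado, \emph{Intersection theorems for systems of sets},
J. London Math. Soc. \textbf{35} (1960), 85--90.

\bibitem{FRL}
C.~Favre and J.~Rivera--Letelier,
\emph{\'Equidistribution quantitative des points de petite hauteur sur la droite
projective}, Math. Ann. \textbf{335} (2006), 311--361.

\bibitem{Lenstra}
H.~W. Lenstra, Jr., \emph{Euclidean number fields of large degree},
Invent. Math. \textbf{38} (1977), 237--254.

\bibitem{Onsager}
L.~Onsager, \emph{Electrostatic interaction of molecules},
J. Phys. Chem. \textbf{43} (1939), 189--196.

\bibitem{Roberts}
D.~P. Roberts, \emph{Polynomials with prescribed bad primes},
Int. J. Number Theory \textbf{11} (2015), 1115--1148.

\bibitem{ST}
E.~B. Saff and V.~Totik, \emph{Logarithmic Potentials with External Fields},
Springer, Berlin, 1997.

\bibitem{W}
C.~E. van de Woestijne, \emph{Number systems and the Chinese Remainder Theorem},
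arXiv:1106.4219.

\end{thebibliography}

\end{document}
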